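# Hall's condition and the identifiability of restricted latent class models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the general restricted latent class model (G-DINA) with $K$ binary attributes and $J$ binary items. For general designs, the known sufficient conditions for generic identifiability need $J\ge 2K+1$ and are far from the known necessary conditions. We give an exact criterion for all designs in which no item requires more than $K-2-\log_2(K+1)$ attributes: the model is generically identifiable if and only if every nonempty set of attributes is measured by more items than it has elements. The same condition identifies $K$ and the $Q$-matrix among all models with no more parameters than the true one. For $K\ge7$, the least number of items is therefore exactly $K+1$, and no single-attribute item is needed. For arbitrary designs, a parameter count over sets of attributes is necessary, and it is sufficient up to an absolute constant.

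## 1. Introduction

### The model

A *design* is a matrix $Q\in\{0,1\}^{J\times K}$. Put $S_j=\{k:q_{jk}=1\}$ and $C_k=\{j:q_{jk}=1\}$. For a set $A$ of attributes, put
$$N(A)=\bigcup_{k\in A}C_k,\qquad \sigma(A)=|N(A)|-|A|.$$

In the G-DINA model [7], a class $\alpha\in\{0,1\}^K$ has probability $p_\alpha>0$. Given $\alpha$, the responses are independent, and item $j$ is answered positively with probability $\theta_j(\alpha)\in(0,1)$. The function $\theta_j$ depends only on $(\alpha_k)_{k\in S_j}$. As in [11], we assume *monotonicity*: $\theta_j$ attains its maximum exactly where $\alpha_k=1$ for all $k\in S_j$.

With $v(t)=(1-t,t)$, the response distribution is
$$F_Q(\theta,p)=\sum_\alpha p_\alpha u_\alpha,\qquad u_\alpha=\bigotimes_{j=1}^J v(\theta_j(\alpha)).$$
Ignoring the constraint $\sum p_\alpha=1$, there are $m(Q)=2^K+\sum_j2^{|S_j|}$ parameters.

The *weight* of item $j$ is $w_j=2^{|S_j|-K}$, and $w(I)=\sum_{j\in I}w_j$. An item is *saturated* if it requires all attributes, that is, if $w_j=1$.

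Two models $(Q,\theta,p)$ and $(\bar Q,\bar\theta,\bar p)$ are *equivalent* if their designs agree up to column order and some bijection $\pi$ of the classes satisfies
$$\bar p_{\pi\alpha}=p_\alpha,\qquad \bar\theta_j(\pi\alpha)=\theta_j(\alpha)\qquad\text{for all }j,\alpha. \tag{1}$$
We call $Q$ *generically identifiable against* a family of designs if, for almost every $(\theta,p)$, every model from that family with the same response distribution is equivalent to $(Q,\theta,p)$.

The family $\{Q\}$ gives identifiability with $Q$ known. We call $Q$ *parsimoniously identifiable* if it is generically identifiable against all $\bar Q$ with $m(\bar Q)\le m(Q)$, with any number of attributes. These are the competitors that matter when one selects the smallest model that fits, as in the $L_0$-constrained estimator of [11].

### Previous results

Gu and Xu [11] found necessary and sufficient conditions for strict identifiability of the DINA submodel. For the general model, their sufficient condition for generic identifiability asks for two disjoint matchings of the attributes into the items, with the remaining items covering every attribute. They showed that one matching ("generic completeness") is necessary, as are three items per attribute when competitors are unrestricted. They closed the gap for $K=2$. The known-$Q$ problem is treated in [10], where an attribute with only two items is also allowed.

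These sufficient conditions, and the later ones in [3, 6, 12], rest on Kruskal's theorem as used in [1]. Applied to $2^K$ classes and binary items, that theorem needs $J\ge2K+1$.

Gu [9] obtained an exact criterion when every item has just one attribute: each attribute needs two items, so $J\ge2K$. Lin and Xu [13] removed the need for single-attribute items in Boolean models such as DINA, where each item has two response probabilities.

At the other extreme, the all-ones design is generically identifiable when $2^K<\lfloor 2^J/(J+1)\rfloor$ [15]. This says nothing about other designs, whose parameters form null sets in that model.

### New results

The two relevant conditions are
$$|N(A)|>|A|\quad\text{for every nonempty }A, \tag{Hall}$$
$$w(N(A))\le 2^{\sigma(A)}-1\quad\text{for every nonempty }A. \tag{Count}$$
Condition (Count) implies (Hall). By Hall's theorem, (Hall) says that $Q$ remains generically complete after deleting any one item, so it can be checked in polynomial time. Put
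$$D_K=K-2-\log_2(K+1).$$

**Theorem 1 (exact criterion).** *Suppose that $|S_j|\le D_K$ for all $j$, or more generally that every set of at most $K+1$ items has weight at most $1/4$. The following are equivalent.*

1. *$Q$ satisfies (Hall).*
2. *The model is generically identifiable with $Q$ known.*
3. *$Q$ is parsimoniously identifiable.*

For example, let $K\ge7$ and take the $K+1$ items
$$\{1,2\},\ \{2,3\},\ \dots,\ \{K-1,K\},\ \{K,1\},\ \{1,3\}.$$
This design is parsimoniously identifiable. By the next theorem, no design with fewer items is generically identifiable.

**Theorem 2 (all designs).** *Let $Q$ be arbitrary.*

*(a) If (Count) fails, almost every parameter shares its distribution with a continuum of other parameters for the same $Q$.*

*(b) If (Count) holds, adding four saturated items gives a parsimoniously identifiable design.*

*(c) If (Hall) holds and $w(N(A))\le2^{\sigma(A)-50}$ for every nonempty $A$, then $Q$ itself is parsimoniously identifiable.*

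The constant 50 is not optimized. The third theorem allows competitors with far more parameters than the true model.

**Theorem 3 (larger competitors).** *Let $Q$ satisfy (Hall), with $|S_j|\le d$ for all $j$, and let $d+\bar d\le D_K$. Then $Q$ is generically identifiable against all $J\times K$ designs with at most $\bar d$ attributes per item.*

Thus, among designs with at most $D_K/2$ attributes per item, (Hall) is necessary and sufficient for joint generic identifiability of $(Q,\theta,p)$, with no appeal to parsimony.

This is consistent with the three-item requirement of [11], whose proof uses competitors with saturated items. Theorem 3 shows that, for a sparse true design satisfying (Hall), any such proof must use nearly saturated items. We do not characterize identifiability against completely unrestricted competitors; see Section 6.

**Method.** Theorems 1 and 2 are proved by specializing the item parameters to the words of a binary linear code supported on $Q$. Codes were used to compute dimensions of related models in [2, 5, 8], and deducing uniqueness from a tangent space is in the spirit of [4]. The main new step is Lemma 7. It handles codes of minimum distance two, for which the tangent directions of different classes overlap.

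## 2. Preliminaries and necessity

We drop the constraint $\sum p_\alpha=1$. This is harmless, because total mass is observed and identifiability is invariant under scaling $p$.

In Sections 2 and 3, we regard $F=F_Q$ as a polynomial map on $\mathbb C^{m(Q)}$. "Generic" means outside a proper algebraic subset. The real points of such a subset have measure zero.

**Lemma 4.** *If (Count) fails, then $dF$ is nowhere injective, and the conclusion of Theorem 2(a) holds.*

*Proof.* Let $A$ violate (Count), and fix the parameters of the items outside $N(A)$. These items do not depend on the attributes in $A$. Hence all $u_\alpha$ lie in a fixed linear space of dimension at most
$$2^{|N(A)|}\,2^{K-|A|}=2^{K+\sigma(A)}.$$
The number of parameters still free is $2^K(1+w(N(A)))$, which is larger. So $dF$ has a kernel everywhere.

Its rank is maximal on an open set of full measure in the real parameter space. There the constant rank theorem gives fibres of positive dimension. ∎

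Equivalence classes are finite, so such a design is not generically identifiable.

**Lemma 5.** *If two monotone models are related by a bijection satisfying (1), then they are equivalent.*

*Proof.* The bijection gives $\bar K=K$. For a set $I$ of items, the number of classes at which all items of $I$ attain their maxima is $2^{K-|\bigcup_{j\in I}S_j|}$. So $Q$ and $\bar Q$ have equally many columns vanishing on $I$, for every $I$. By inclusion–exclusion, they have the same multiset of columns. ∎

**Remark on labels.** Suppose that the $C_k$ are nonempty and none contains another. Order the columns so that $\bar Q=Q$. Then, for generic $\theta$, the bijection $\pi$ is the identity.

Indeed, $\theta_j$ takes $2^{|S_j|}$ distinct values, so $\pi$ preserves the relation "agree on $S_j$". For $j\in C_k$, these relations generate the relation "agree at $k$". Thus $\pi$ acts coordinatewise, and by monotonicity it fixes the all-ones class.

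If instead $C_k\subseteq C_l$ with $k\ne l$, flipping $\alpha_k$ whenever $\alpha_l=0$ preserves the model. Some relabelling is then unavoidable.

## 3. A criterion in terms of codes

A *code for $Q$* is a list of linearly independent words $g_1,\dots,g_K\in\mathbb F_2^J$, each with an even number of ones, such that $\operatorname{supp}g_k\subseteq C_k$. Let $G$ be their span, and let $e_j$ denote the unit words.

The relation $e_i+e_j\in G$ partitions the items into *blocks*. The code is *good* if every block with at least two items has weight at most $1/4$. In a good code, each saturated item is a block by itself.

**Theorem 6.** *A design that has a good code is parsimoniously identifiable.*

Fix a good code. We view tensors as functions on $\mathbb F_2^J$ and write $\delta_x$ for the indicator of $x$. A *product tensor* is a nonzero tensor of rank one. Its support is a subcube $a+\mathbb F_2^I$ for some set $I$ of items.

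### 3.1 The differential at the code

Let $\theta^0_j(\alpha)\in\{0,1\}$ be the $j$th coordinate of $\sum_k\alpha_kg_k$. It depends only on the attributes in $S_j$. Identify each class with its codeword $a\in G$, so that $u_a=\delta_a$ at $\theta^0$.

A variation of the parameters of item $j$ is a function $f_j$ on $G$ that is constant on the cosets of
$$R_j=\operatorname{span}\{g_k:k\notin S_j\}.$$
We have $|R_j|=1/w_j$, and every word of $R_j$ vanishes at coordinate $j$.

The derivative of $u_a$ in its $j$th factor is $(-1)^{a_j}(\delta_{a+e_j}-\delta_a)$. We absorb the sign into $f_j$.

Each block $B$ determines a coset $O_B=G+e_j$, for any $j\in B$. These cosets are distinct and consist of odd words. The differential of $F$ at $(\theta^0,p)$ sends $(f,\dot p)$ to the following tensor.

- On $G$, it is $\dot p$ plus a linear function of $f$.
- On $O_B$, it is
$$\Phi_B(f,p)(x)=\sum_{j\in B}f_j(x+e_j)\,p(x+e_j). \tag{2}$$
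- Elsewhere it is zero. In particular, it vanishes at even words outside $G$.

**Lemma 7.** *For generic $p$, the following holds. Let $B$ be a block that is not a single saturated item, and let $(f_j)_{j\in B}\ne0$. Then $y=\Phi_B(f,p)$ has neither of the following forms:*

*(i) a function, possibly zero, supported in $\{a+e_j:j\in B\}$ for some $a\in G$;*

*(ii) the restriction to $O_B$ of a product tensor with support $a+\mathbb F_2^I$, where $a\in G$ and $\emptyset\ne I\subseteq B$.*

*Proof.* We may assume that $p$ is nowhere zero. If $B=\{j\}$, then $y$ has at least $|R_j|\ge2$ nonzero entries, whereas (i) and (ii) allow at most one.

Let $|B|\ge2$. Every $j\in B$ has $w_j<1/4$, so $|R_j|\ge8$. There are finitely many choices for the form, for $a$ and $I$, and for the supports of the $f_j$. Fix these choices. We show that the $p$ admitting a solution lie in a proper algebraic subset.

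For $j\in B$ and $b\in\{0,1\}$, put
$$\Omega_{jb}=\{x\in O_B: x_j=b,\ f_j(x+e_j)\neq0\}.$$
This is a union of $R_j$-cosets. Let $\Omega=\Omega_{j_0b_0}$ be a largest such set, and put $s=|\Omega|$. Then $s$ is a positive multiple of 8. The number of nonzero parameters in $f$ is
$$\nu=\sum_{j,b}w_j|\Omega_{jb}|\le 2s\,w(B)\le s/2. \tag{3}$$

For fixed $f$ and $y$, consider the $s$ equations
$$\Phi_B(f,p)(x)=y(x),\qquad x\in\Omega.$$
They are linearly independent as equations in $p$. Indeed, the equation at $x$ contains $p(x+e_{j_0})$ with a nonzero coefficient, and every other variable in it is indexed by a word with $j_0$th coordinate $b_0$. So $p(x+e_{j_0})$ occurs in no other equation of this system.

Thus $p$ lies in an affine subspace of codimension $s$, which depends only on $(f,y|_\Omega)$ up to a common scalar. Let $\tau$ be the dimension of the set of possible restrictions $y|_\Omega$. The exceptional $p$ then form a set of dimension at most
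$$(\nu+\tau-1)+(2^K-s).$$
It suffices to prove $\nu+\tau\le s$.

*Form (i).* The words $a+e_j$ are affinely independent over $\mathbb F_2$. A coset of size $2^r\ge8$ contains at most $r+1\le2^{r-1}$ of them. Hence $\tau\le s/2$, and (3) completes this case.

*Form (ii).* Here $\tau\le|I|+1$. The function $y$ has $2^{|I|-1}$ nonzero entries, each lying in some $\Omega_{jb}$. At most $\nu$ of these sets are nonempty, so $2^{|I|-1}\le\nu s$. Therefore
$$\tau\le\min\{|B|+1,\ 2+\log_2(\nu s)\}.$$

- If $s\ge24$, then $\tau\le1+2\log_2s\le s/2$.
- If $s=16$, then $\tau\le9$, which suffices when $\nu\le7$. When $\nu=8$, equality holds in (3), so all $2|B|$ sets are nonempty. Then $|B|\le4$ and $\tau\le5$.
- If $s=8$, each nonempty $\Omega_{jb}$ is one coset and has $w_j=1/8$. When $\nu\le2$, we have $\tau\le6$. Otherwise two items of weight $1/8$ occur, and they make up all of $B$. Then $\nu\le4$ and $\tau\le3$.

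In every case $\nu+\tau\le s$. ∎

### 3.2 Product tensors in the tangent space

Let $T(\theta,p)$ be the image of $dF$. The *star* of a class $\alpha$ consists of the multiples of $u_\alpha$, together with the tensors obtained from $u_\alpha$ by replacing the factor of one saturated item by an arbitrary vector.

Let $V_\alpha$ be the span of the star. If $p_\alpha\ne0$, it is the image under $dF$ of the span of the coordinate directions $p_\alpha$ and $\theta_j(\alpha)$ with $j$ saturated. Different classes use disjoint sets of these directions. So if $p$ is nowhere zero and $dF$ is injective, the $V_\alpha$ form a direct sum inside $T(\theta,p)$.

**Lemma 8.** *For generic $(\theta,p)$, the differential $dF$ is injective, and every product tensor in $T(\theta,p)$ lies in a star.*

*Proof.* By Chevalley's theorem, the parameters with these properties form a constructible set. It therefore suffices to prove them on a Euclidean neighbourhood of one point. We use $(\theta^0,p^0)$, where $p^0$ is nowhere zero and satisfies Lemma 7. Put $T^0=T(\theta^0,p^0)$.

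*Step 1: the point itself.* Let $(f,\dot p)$ be in the kernel of $dF$. Lemma 7(i) gives $f_j=0$ for unsaturated $j$, and (2) gives $f_j=0$ for saturated $j$. Then $\dot p=0$. So $dF$ is injective.

Let $x\in T^0$ be a product tensor with support $a+\mathbb F_2^I$.

Suppose $I=\emptyset$. Then $a$ lies in $G$ or in some $O_B$. In the latter case, Lemma 7(i) forces $B$ to be a single saturated item. Either way, $x$ lies in a star.

Suppose $I\ne\emptyset$. The support contains even words, and all of them lie in $G$. So we may take $a\in G$, and $I$ lies in a single block. By Lemma 7(ii), that block is a single saturated item. Again $x$ lies in a star.

*Step 2: nearby points.* Injectivity is an open condition. Suppose that $(\theta^n,p^n)\to(\theta^0,p^0)$, and that $x^n\in T^n=T(\theta^n,p^n)$ is a product tensor lying in no star. Since $dF$ is injective at the limit, $T^n\to T^0$.

Normalize the factors of $x^n$ and pass to a subsequence along which they converge. By Step 1, the limit lies in the star of some $a\in G$.

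For item $i$, use the basis $v(\theta^n_i(a)),\,v(1-a_i)$ of $\mathbb C^2$. Let $(s_i^n,t_i^n)$ be the coordinates of the $i$th factor of $x^n$. Expanding in the product basis gives
$$x^n=\sum_{I}\xi^n_Iu^n_I,\qquad \xi_I^n=\prod_{i\in I}t^n_i\prod_{i\notin I}s^n_i,\qquad u_I^n\to\delta_{a+1_I}.$$
Here $t^n_i/s^n_i\to0$ for every $i$, except possibly for one saturated item $i_0$.

Call $I$ *trivial* if it is empty or consists of one saturated item. The trivial terms lie in $T^n$. Some nontrivial coefficient is nonzero. Otherwise the support of $\xi^n$, being a subcube, would lie in $\{\emptyset\}$ or in $\{\emptyset,\{j\}\}$ for a saturated $j$, and $x^n$ would lie in the star of $a$.

Subtract the trivial terms, divide by the remaining coefficient of largest modulus, and pass to a limit. This gives
$$0\ne y=\sum_{I\text{ nontrivial}}\eta_I\,\delta_{a+1_I}\in T^0 .$$

If $|I|\ge3$, or if $I$ consists of two unsaturated items, choose $i\in I\setminus\{i_0\}$. Then $I\setminus\{i\}$ is nontrivial and $\xi^n_I=(t_i^n/s_i^n)\,\xi^n_{I\setminus\{i\}}$. Hence $\eta_I=0$.

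If $|I|=2$ and $I$ contains a saturated item, then $a+1_I$ is an even word outside $G$. Hence $\eta_I=0$ in this case too.

So $y$ is supported on words $a+e_i$ with $i$ unsaturated. Its restriction to some $O_B$ contradicts Lemma 7(i). ∎

### 3.3 Proof of Theorem 6

Let $X_Q$ be the Zariski closure of the image of $F_Q$. It is irreducible, and it has dimension $m(Q)$ by Lemma 8. Only finitely many designs $\bar Q$ with $J$ rows satisfy $m(\bar Q)\le m(Q)$, so we may treat one at a time.

If $X_Q\not\subseteq X_{\bar Q}$, a generic point of $X_Q$ has no representation under $\bar Q$. Otherwise, comparing dimensions gives $X_{\bar Q}=X_Q$ and $\dim X_{\bar Q}=m(\bar Q)$. By Lemma 4, $\bar Q$ then satisfies (Hall), so each of its attributes has at least two items.

Call a parameter of $\bar Q$ *degenerate* if some $\bar p_\beta=0$, or if two classes have response probabilities that differ on at most one item. The degenerate parameters form a proper algebraic subset. Its image has dimension less than $\dim X_Q$.

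Now take $(\theta,p)$ generic and put $P=F_Q(\theta,p)$. Then $p$ is nowhere zero, Lemma 8 applies, and $P$ has no degenerate representation under $\bar Q$. Also, $P$ is a smooth point of $X_Q$, with tangent space $T(\theta,p)$.

Suppose $P=\sum_\beta\bar p_\beta\bar u_\beta$ under $\bar Q$. Varying $\bar p_\beta$ shows that the line $P+\mathbb C\bar u_\beta$ lies in $X_{\bar Q}=X_Q$. Hence $\bar u_\beta\in T(\theta,p)$, and so $\bar u_\beta$ lies in a star. Since the $V_\alpha$ form a direct sum,
$$p_\alpha u_\alpha=\sum_{\beta:\ \bar u_\beta\in V_\alpha}\bar p_\beta\bar u_\beta\qquad\text{for every }\alpha. \tag{4}$$

Each $\bar u_\beta$ has total mass one. So each tensor on the right of (4) is either $u_\alpha$ or $u_\alpha+t\,\partial_ju_\alpha$, where $t\ne0$, item $j$ is saturated, and $\partial_j$ differentiates the $j$th factor.

The tensors $u_\alpha$ and $\partial_ju_\alpha$ are linearly independent. A term of the second kind would therefore have to be cancelled by another term with the same $j$. Those two classes would differ on at most one item, which is excluded.

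Thus every tensor on the right of (4) equals $u_\alpha$. By nondegeneracy there is exactly one term, and its coefficient is $p_\alpha$. This gives a bijection satisfying (1), and Lemma 5 finishes the proof. ∎

## 4. Constructing good codes

### 4.1 Forests and the proof of Theorem 1

Assume (Hall), and choose a matching, that is, an injection $k\mapsto y_k\in C_k$. Call the unmatched items *sinks*. Draw an arrow from $y_k$ to every other item of $C_k$.

Every item reaches a sink. Otherwise the items reachable from it would form a set $\{y_k:k\in A\}$ equal to $N(A)$, contrary to (Hall).

Let $n(k)$ be the item following $y_k$ on a shortest path to the set of sinks. The $K$ pairs $\{y_k,n(k)\}\subseteq C_k$ form a forest rooted at the sinks. The existence of such a forest is a theorem of Lovász [14].

The words $g_k=e_{y_k}+e_{n(k)}$ form a code for $Q$. Its blocks are the trees of the forest, and each has at most $K+1$ items. Under the hypothesis of Theorem 1 the code is good, so Theorem 6 gives $1\Rightarrow3$. The implication $3\Rightarrow2$ is immediate, and $2\Rightarrow1$ follows from Lemma 4. ∎

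### 4.2 Levels and bins

For Theorem 2, we must spread the weight over many blocks. Assume (Hall), and order the items by nonincreasing weight. Choose a matching that maximizes the sum of the positions of the matched items. Let $z_1,z_2,\dots$ be its sinks, in order.

If $y_k$ reaches a sink $z$, then $w_{y_k}\le w_z$. Otherwise, shifting the matching along the path would replace $y_k$ by a later item.

The *level* of $k$ is the largest $i\ge0$ with $z_1,\dots,z_i\in C_k$. Let $W_i$ be the total weight of the items $y_k$ with $k$ at level $i$. Let $A_i$ be the set of $k$ for which $y_k$ reaches no sink outside $\{z_1,\dots,z_i\}$. Then
$$\sigma(A_i)\le i,\qquad W_i\le w(N(A_i))+r_i2^{-r_i},\qquad r_i=K-|S_{z_{i+1}}|. \tag{5}$$
The term $r_i2^{-r_i}$ is at most $1/2$, and it is omitted if $z_{i+1}$ does not exist.

The first inequality holds because $N(A_i)\subseteq\{y_k:k\in A_i\}\cup\{z_1,\dots,z_i\}$. For the second, let $k\notin A_i$ have level $i$. Then $y_k$ reaches a sink $z_l$ with $l>i$, so $w_{y_k}\le2^{-r_i}$. Also $k\notin S_{z_{i+1}}$, so there are at most $r_i$ such attributes.

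Now suppose that some *extra items* are available, outside the design just considered. A *bin* for an attribute $k$ of level $i$ is a set $\Lambda$ of items such that:

- $|\Lambda|$ is odd and at least 3;
- each member is one of $z_1,\dots,z_i$ or an extra item that requires $k$;
- $z_i\in\Lambda$ if $i\ge1$.

Different levels have no bins in common. If at least four extra items require $k$, then $k$ has at least $4$ bins when $i=0$, and at least $2^{i+2}-1$ when $i\ge1$. Even with no extra items, it has $2^{i-2}-1$ bins when $i\ge2$.

*Placing* $y_k$ in $\Lambda$ means setting $g_k=e_{y_k}+1_\Lambda$. The *load* of a bin is the total weight placed in it.

**Packing rule.** Fix a capacity $\kappa$ that is a power of $1/2$. Place items in order of nonincreasing weight, each in one of its bins whose current load is less than $\kappa$.

This is possible if every attribute being placed has at least $W_i/\kappa$ bins, where $i$ is its level. Since all weights are powers of $1/2$, each occupied bin ends with either a single item or load at most $\kappa$.

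### 4.3 Proof of Theorem 2(b)

Use the four saturated items as extra items. By (Count) and (5), $W_i\le2^i-\frac12$. Hence $4W_i\le2^{i+2}-2$, and the packing rule places every $y_k$ with $\kappa=1/4$.

The resulting words are independent. Modulo their span, the unit words of the sinks and extra items form a basis, and $e_{y_k}\equiv1_\Lambda$ for the bin $\Lambda$ of $y_k$. So each sink or extra item is a block by itself, and the other blocks are the contents of the bins. The code is good, and Theorem 6 applies. ∎

### 4.4 Proof of Theorem 2(c)

Here we take the extra items from $Q$ itself.

*Reserving items.* Call an item *heavy* if it omits at most nine attributes, so that its weight is at least $2^{-9}$. Fix an order of the heavy items. Each attribute $k$ reserves the first four heavy items in $C_k$, or all of them if there are fewer. Call $k$ *rich* if it reserves four.

At most 40 items are reserved. This is clear if there are fewer than four heavy items. Otherwise the first four have at most 36 omissions in total. An attribute omitted by $t$ of these four reserves at most $t$ other items.

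Delete the reserved items to get a design $Q'$, with associated $N'$ and $\sigma'$. If $N(A)$ contains a reserved item, then $2^{-9}\le2^{\sigma(A)-50}$, so $\sigma(A)\ge41$. It follows that $Q'$ satisfies (Hall). For every nonempty $A$, we also have
$$w(N'(A))\le2^{\sigma'(A)-10}.$$

Apply Section 4.2 to $Q'$, using the reserved items as extra items. By (5),
$$W_i\le2^{i-10}+r_i2^{-r_i}.$$
Moreover $W_0\le1/2$, because $A_0$ is empty.

*Placing most attributes.* Call $k$ *free* if it is rich or has level at least 5. A free attribute at level $i$ has at least $8W_i$ bins:

| Level | Number of bins, at least | $8W_i$, at most |
|---|---|---|
| $i=0$ | $4$ | $4$ |
| $1\le i\le4$ | $7$ | $4+\frac18$ |
| $i\ge5$ | $2^{i-2}-1$ | $2^{i-7}+4$ |

Place the items matched to free attributes, with $\kappa=1/8$.

*The remaining attributes.* For each attribute $k$ that is not free, put $g_k=e_{y_k}+e_{n(k)}$, with $n(k)$ defined in $Q'$. Since $k$ is not rich, all its heavy items were reserved. So neither $y_k$ nor $n(k)$ is heavy.

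These items $y_k$ have total weight less than $1/8$. If $Q'$ contains a heavy item, every attribute of that item is rich, so the total is at most $9\cdot2^{-10}$. If it does not, every $r_i\ge10$, and the total is at most
$$\sum_{i=0}^4W_i\le\frac{31+50}{1024}<\frac18.$$

*The code is good.* List the free attributes first, and then the others by increasing distance of $y_k$ from the sinks. In this order, $g_k$ is the first word to involve $y_k$. So the words are independent.

If $k$ is not free, $y_k$ joins the block of the first item on its path that is a sink or is matched to a free attribute. That item is not heavy. It is therefore a sink of weight less than $1/8$, or it lies in a bin of load at most $1/8$. Every block with at least two items thus has weight at most $1/8+1/8$, and Theorem 6 applies. ∎

## 5. Proof of Theorem 3

This argument works over $\mathbb R$ and does not use Section 3.

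*Step 1: a small set of items.* Let $E$ be the set of items lying on an edge of the forest in Section 4.1. Then $|E|\le2K$. The rows in $E$ satisfy (Hall), because $t\ge1$ edges of a forest touch at least $t+1$ vertices.

Marginalize to $E$, and let $u_\alpha$ now denote the product over $E$. Write $u_\alpha^{-j}$ for the product over $E\setminus\{j\}$. For almost every $\theta$,
$$\text{the }2^K\text{ tensors }u_\alpha^{-j}\text{ are linearly independent, for each }j\in E. \tag{6}$$
To see this, match the attributes into $E\setminus\{j\}$, and let each matched item depend nontrivially on its own attribute only. The probability table of the matched items is then a Kronecker product of invertible $2\times2$ matrices. So its determinant is not identically zero.

Fix $\theta$ satisfying (6). The space $U=\operatorname{span}\{u_\alpha\}$ has dimension $2^K$. For a competitor, put $\bar U=\operatorname{span}\{\bar u_\beta\}$ and
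$$\rho_1=\dim\bar U-\dim(U\cap\bar U),\qquad\rho_2=2^K-\dim\bar U,\qquad\rho=\rho_1+\rho_2.$$
Thus $\rho$ is the codimension of $U\cap\bar U$ in $U$.

Call a parameter of the competitor's item $j\in E$ *new* if its value is not among the values of $\theta_j$.

*Step 2: if $\rho\ge1$, fewer than $\rho$ parameters are new.* Fix $j\in E$. By (6), there is a linear operator $M$ on the tensors over $E\setminus\{j\}$ with
$$Mu_\alpha^{-j}=\theta_j(\alpha)\,u_\alpha^{-j}.$$
Let it act as the scalar $\theta_j(0)$ on a complement of their span. Then $M$ is diagonalizable, and its eigenvalues are the at most $2^d$ values of $\theta_j$.

Write tensors over $E$ as $(1,0)\otimes a+(-1,1)\otimes b$, with item $j$ first. Let $L$ send this tensor to $Ma-b$. Then
$$L(v(t)\otimes a)=(M-t)a.$$
So $L$ vanishes on $U$, and $Y=L(\bar U)$ has dimension at most $\rho_1$. The space
$$Y^+=Y+MY+\dots+M^{2^d-1}Y$$
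is $M$-invariant and has dimension at most $2^d\rho_1$.

Suppose that $t=\bar\theta_j(\beta)$ is new, and write $\bar u_\beta=v(t)\otimes a$. Then $y=(M-t)a$ lies in $Y$. Since $M-t$ is invertible, $a\in Y^+$. Moreover,
$$\bar u_\beta=(1,0)\otimes a+(-1,1)\otimes(Ma-y).$$
All such $\bar u_\beta$ therefore lie in one space of dimension at most $(2^d+1)\rho_1$.

The linear relations among all the $\bar u_\beta$ form a space of dimension $\rho_2$. So the number of classes $\beta$ with $\bar\theta_j(\beta)$ new is at most
$$(2^d+1)\rho_1+\rho_2\le2^{d+1}\rho.$$
Each parameter of the competitor's item $j$ is shared by at least $2^{K-\bar d}$ classes. Summing over $j\in E$, the number of new parameters is at most
$$2K\cdot2^{d+1+\bar d-K}\rho\le\frac K{K+1}\,\rho<\rho .$$

*Step 3: for almost every $p$, every competitor has $\rho=0$.* Group the competitors by their design, by $\rho$, by which parameters on $E$ are new, and by the values of the other parameters on $E$. There are finitely many groups.

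In a group with $\rho\ge1$, the item parameters on $E$ form a semialgebraic set of dimension less than $\rho$. The union of the corresponding spaces $U\cap\bar U$ has dimension less than $\rho+(2^K-\rho)=2^K$, so it is null in $U$.

The map $p\mapsto\sum p_\alpha u_\alpha$ is a linear isomorphism onto $U$. Hence, for almost every $p$, any competitor with the same distribution has $\rho=0$, that is, $\bar U=U$.

*Step 4: conclusion.* Write $\bar u_\beta=\sum_\alpha c_\alpha u_\alpha$. Comparing the two slices in item $j$ and using (6) gives
$$c_\alpha\bigl(\theta_j(\alpha)-\bar\theta_j(\beta)\bigr)=0\qquad\text{for all }\alpha\text{ and all }j\in E.$$
So $\bar u_\beta=u_\alpha$ whenever $c_\alpha\ne0$. Both families are bases of $U$, so this defines a bijection of the classes, under which the proportions agree.

For $i\notin E$, the tensor $\sum_\alpha p_\alpha\theta_i(\alpha)u_\alpha$ is observed, and it determines $\theta_i$. Thus (1) holds. Lemma 5 and Fubini's theorem finish the proof. ∎

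**Submodels.** The proof uses only property (6) of the true $\theta$, and we verified (6) at a point with main effects only. Consider any submodel obtained by choosing an increasing analytic link and dropping some interaction terms while keeping all main effects. On its parameter space the determinants in Step 1 are nonzero analytic functions, so (6) holds almost everywhere. Theorem 3 therefore also holds when the true parameter is generic in such a submodel. This covers the main-effects models with identity, logit and log links.

## 6. Sharpness and what remains open

**The range in Theorem 1 is optimal to within two attributes per item.** Let $d$ be an integer with $2\le d\le K$ and $d>D_K+2$. Start from the $K+1$ items
$$\{1\},\ \{1,2\},\ \dots,\ \{K-1,K\},\ \{K\},$$
and enlarge each to $d$ attributes. This design satisfies (Hall). Its total weight is $(K+1)2^{d-K}>1$, so (Count) fails for the set of all attributes.

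**Condition (Count) alone is not sufficient.** Take $K=2$ and the four items $\{1\},\{2\},\{1,2\},\{1,2\}$. Then (Count) holds and $m(Q)=16$.

For each of the first two items, use its two conditional distributions as a basis. The response tensor then consists of four $2\times2$ matrices $P_{ab}$ of rank one. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form associated with the determinant, and put $h_b=\langle P_{0b},P_{1b}\rangle$ and $k_a=\langle P_{a0},P_{a1}\rangle$. The functional
$$\lambda(X)=\sum_{a,b}(-1)^{a+b}k_{1-a}h_{1-b}\,\langle P_{ab},X_{ab}\rangle$$
is generically nonzero. It vanishes on variations that keep each $P_{ab}$ of rank one.

Modulo these, varying a parameter of the first item gives $X_{1-a,b}=P_{ab}$ for one $a$ and both $b$. The two resulting terms of $\lambda(X)$ cancel. The second item is symmetric. So $dF$ has rank at most 15, and the model is not generically identifiable. Some slack in Theorem 2 is therefore unavoidable.

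**Open cases.** Two questions are not settled here.

The first is the exact classification of designs with nearly saturated items, which includes most designs with small $K$. For these, Theorem 6 gives a sufficient condition, and Theorem 2 locates the boundary up to a constant.

The second is global identifiability of sparse designs with $J\le2K$ against completely unrestricted competitors. Codes give a local statement. Suppose that independent words $g_k$, supported in $C_k$, span a code of minimum distance at least three. Then all the words $a$ and $a+e_j$ are distinct. So the differential of the unrestricted $2^K$-class model is injective at $\theta^0$, and hence at generic parameters of $Q$. The columns of any design satisfying the DINA conditions A, B and C of [11] span such a code. Those conditions thus give generic local identifiability of G-DINA against all competitors with $2^K$ classes.
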